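\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,mathtools,microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title[Shadows of extremal unimodular lattices]
{The shadow minima of extremal unimodular lattices of minimum four}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11H06; Secondary 11H71, 94B05}
\keywords{extremal unimodular lattice, shadow, characteristic vector,
self-dual code}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We determine the possible shadow minima of extremal unimodular
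lattices in every rank from $24$ to $47$. In rank $37$, where
Kubischta recently found an $s$-extremal lattice, we construct an
extremal lattice with shadow minimum $5/4$ and kissing number
$39\,690$. Thus both possible theta series occur. We also construct
an $s$-extremal lattice of rank $45$ and minimum four, settling the
last open rank for such lattices. Our lattices come from self-dual
$\Z/4\Z$-codes, and their properties are proved without machine
computation.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

A positive-definite unimodular lattice $L$ of rank $n$ has two basic
metric invariants. One is its minimum. The other is the least norm
$\sigma(L)$ of a \emph{characteristic vector}, that is, a vector
$a\in L$ with $(a,x)\equiv(x,x)\pmod2$ for all $x\in L$. The halves of
these vectors form the \emph{shadow} of $L$, whose minimum is therefore
$\sigma(L)/4$. We have $\sigma(L)=0$ exactly when $L$ is even.

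For $24\le n\le47$, the bound of Rains and Sloane \cite{RS} reads
$\min L\le4$, and $L$ is \emph{extremal} if equality holds. Van der
Blij's congruence \cite{vdB} and Gaborit's shadow bound \cite{Gaborit}
show that an extremal lattice in this range satisfies
\begin{equation}\label{eq:necessary}
\sigma(L)\equiv n\pmod8,\qquad \sigma(L)\le n-24.
\end{equation}
An odd lattice of minimum four with $\sigma(L)=n-24$ is called
\emph{$s$-extremal}. It is natural to ask which of the values allowed
by \eqref{eq:necessary} occur.

Conway and Sloane \cite{CSoptimal} showed that minimum four occurs in
no rank up to $33$ other than $24$ and $32$. Bachoc, Nebe and Venkov
\cite{BNV} excluded ranks $34$ and $35$. Gaborit
\cite[p.~148]{Gaborit} showed that an $s$-extremal lattice of minimum
four has rank $32$ or rank between $36$ and $47$, and left five of
these ranks open. Harada \cite{HaradaShadow} settled ranks $41$, $43$
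and $44$. His later summary \cite[Table~8]{HaradaF5} records examples in
all the permitted ranks except $37$ and $45$.

In rank $37$, even the existence of an extremal lattice was unknown
until the work of Kubischta \cite{Kubischta}. He constructed one from
the Cayley table of $\Z/13\Z$, proved that it is $s$-extremal, and
determined its automorphism group. A computer search showed that it
contains a \emph{$4$-frame}, a set of $n$ mutually orthogonal vectors
of norm four, and so comes from a self-dual $\Z/4\Z$-code. This left
open the other possible value $\sigma=5$ in rank $37$, as well as the
$s$-extremal case in rank $45$.

We settle both cases and determine the whole range.

\begin{maintheorem}
Let $24\le n\le47$ and $\sigma\ge0$ be integers. There exists an
extremal unimodular lattice $L$ of rank $n$ with $\sigma(L)=\sigma$ if
and only if
\[
n\in\{24,32,36,37,\ldots,47\},\quad
\sigma\equiv n\!\!\pmod8,\quad
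\sigma\le n-24,\quad \sigma\notin\{1,2,3\}.
\]
If $\sigma<n-24$ or $(n,\sigma)=(45,21)$, then $L$ can be chosen to
contain a $4$-frame. In particular:
\begin{enumerate}
\item Extremal unimodular lattices of rank $37$ have exactly two theta
series, with kissing numbers $35\,594$ and $39\,690$.
\item An $s$-extremal unimodular lattice of rank $n$ and minimum four
exists if and only if $n=32$ or $36\le n\le47$.
\end{enumerate}
\end{maintheorem}

We start from the $4$-frame. A doubly even binary code $B$ lifts to
self-dual $\Z/4\Z$-codes \cite{CSZ4,PLF}, and Harada \cite{HaradaZ4}
observed that every lift gives minimum four if $B$ has minimum weight
$16$ and dual distance at least four. The key to our construction is
that words of weight $12$ may be allowed. Any word $u$ of weight $32$
yields a characteristic vector of norm $n-32$ in a suitable lift, and
this vector prevents the words of weight $12$ inside $u$ from lifting
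to vectors of norm three (Corollary~\ref{cor:criterion}). In rank $37$,
eight affine planes give a code whose only light words are of this
kind (Theorem~\ref{thm:37}). Variants of this code give short shadows in
higher ranks (Section~\ref{sec:short}). In rank $45$ we need a code with
no heavy words, and we obtain it from ten points of the projective
plane over $\F_4$ (Theorem~\ref{thm:45}).

The pairs $(n,\sigma)=(37,5)$ and $(45,21)$ are, to our knowledge, new.
Some pairs treated in Section~\ref{sec:short} are already realized in
the literature, for instance in \cite{BBH,HaradaZ4}; we give uniform
proofs that also supply $4$-frames. We do not classify the lattices up
to isometry, and we determine the set of theta series only through
rank $39$ (Corollary~\ref{cor:theta}).

\subsection*{Computational reproducibility}
The constructions below can be checked by hand from the tables in the
text. The main theorem also uses known lattices, listed in
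Section~\ref{sec:theta}, several of which their authors verified by
computer.

\section{Lifting Construction}\label{sec:lifts}

We identify a binary word $b$ with its support and write $|b|$ for its
weight. For $x\in\Z^n$, let $\bar x$ be its reduction modulo two. Let
$\one_S\in\Z^n$ be the indicator vector of a set $S$ of coordinates.

Call a linear code $B\subseteq\F_2^n$ \emph{admissible} if its weights
are divisible by four and $B^\perp$ has no word of weight one, two or
three. Then $B\subseteq B^\perp$. Put
$R=\{2t:t\in\Z^n,\ \bar t\in B^\perp\}$. A \emph{lift} of $B$ is a
subgroup $M\subseteq\Z^n$ such that
\[
\overline M=B,\qquad M\cap2\Z^n=R,\qquad
x\cdot y\equiv0\pmod4\quad(x,y\in M).
\]
The following facts are standard \cite{CSZ4,PLF}.

\begin{lemma}\label{lem:lift}
An admissible code has a lift. For every lift $M$, the lattice
$L=\frac12M$ is unimodular and contains a $4$-frame. If $\beta$ is a
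symmetric bilinear form on $B$, then
\[
M_\beta=\{x+2t:x\in M,\ t\in\Z^n,\
\bar t\cdot c=\beta(\bar x,c)\text{ for all }c\in B\}
\]
is again a lift.
\end{lemma}
\begin{proof}
Choose $x_1,\ldots,x_k\in\Z^n$ reducing to a basis of $B$. Their
products are even and their norms are divisible by four. Replacing
$x_i$ by $x_i+2t_i$ changes $x_i\cdot x_j$ by
$2(t_i\cdot x_j+t_j\cdot x_i)$ modulo four, and the matrix
$(t_i\cdot x_j)$ is arbitrary modulo two. So we can make all products
divisible by four, and then the $x_i$ and $R$ generate a lift. The
same calculation shows that $M_\beta$ is a lift.

Every lift has index $2^{n-k}\cdot2^k=2^n$ in $\Z^n$. Thus $L$ is
integral of covolume one. It contains the frame $2\Z^n\supset
\{2\cdot\one_{\{i\}}:1\le i\le n\}$, since $4\Z^n\subseteq R$.
\end{proof}

Here $M/4\Z^n$ is a self-dual $\Z/4\Z$-code, and $L$ is its
Construction~A lattice.

For disjoint words $b,c\in B$, choose $x\in M$ with $\bar x=b$ and put
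\[
\eps(b,c)=\frac12\sum_{i\in c}x_i\pmod2.
\]
This is independent of $x$, which is determined modulo $R$. It is
additive in $b$ on the words disjoint from $c$. Replacing $M$ by
$M_\beta$ adds $\beta(b,c)$ to it.

\begin{lemma}\label{lem:minimum}
Let $B$ be admissible of minimum weight at least $12$. Suppose that
every word $b$ of weight $12$ is disjoint from some $c\in B$ with
$\eps(b,c)=1$. Then $L$ has minimum four.
\end{lemma}
\begin{proof}
Suppose $x\in M$ and $0<x\cdot x<16$. If $\bar x=0$, then $x/2$ reduces
to a nonzero word of $B^\perp$ of weight at most three, which is
impossible. Otherwise $|\bar x|=12$ and $x$ vanishes outside $\bar x$.
Then $\eps(\bar x,c)=0$ for every $c$ disjoint from $\bar x$, contrary
to the hypothesis.
\end{proof}

To control the shadow, we use the \emph{even set} of a vector
$a\in\Z^n$, meaning the set of coordinates at which $a$ is even.

\begin{lemma}\label{lem:characteristic}
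Let $B$ be admissible.
\begin{enumerate}
\item Every characteristic vector of $L$ lies in $\Z^n$, and its even
set belongs to $B$. If two characteristic vectors $a,a'$ have the same
even set, then $(a-a')/2$ reduces to a word of $B^\perp$.
\item Suppose $a\in\Z^n$ has even set $u\in B\setminus\{0\}$ and
$a\cdot a\equiv n\pmod8$. Then $a$ is characteristic for some lift $M$.
It remains so for $M_\beta$ whenever $\beta$ comes from an alternating
form on $B/\langle u\rangle$.
\item If $u\in B$ and $\one_{u^c}$ is characteristic, then
$\eps(b,u+b)\equiv|b|/4\pmod2$ for every word $b\subseteq u$ of $B$.
\end{enumerate}
\end{lemma}
\begin{proof}
A vector $a\in\R^n$ is characteristic precisely when
\[
F(x)=x\cdot x-2a\cdot x
\]
lies in $8\Z$ for all $x\in M$. Taking $x\in4\Z^n$ gives $a\in\Z^n$.
Let $u$ be the even set of $a$. For $t\in\Z^n$ we have
$F(2t)\equiv4\,\bar t\cdot u\pmod8$, so $F$ vanishes modulo eight on
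$R$ exactly when $u\in B$. If $a'$ is also characteristic, then
$a-a'\in2L=M$, and this difference lies in $R$ if the even sets agree.
This proves (1).

For (2), start with any lift. Modulo eight, $F$ is additive on $M$ and
vanishes on $R$. Hence $F(x)\equiv4\lambda(\bar x)$ for a linear map
$\lambda:B\to\F_2$. If $\bar x=u$, all coordinates of $x-a$ are odd, so
$F(x)\equiv n-a\cdot a\equiv0$. Thus $\lambda(u)=0$. Moreover,
\[
F(x+2t)-F(x)\equiv4\,\bar t\cdot(\bar x+u)\pmod8,
\]
so passing to $M_\beta$ adds $\beta(b,b+u)$ to $\lambda(b)$. Choose a
basis of $B$ containing $u$, and let $\beta$ be diagonal with
$\beta(b,b)=\lambda(b)$ on this basis. This makes $\lambda$ vanish. An
alternating form on $B/\langle u\rangle$ leaves $\lambda$ unchanged.

For (3), take $\bar x=b$ and write $x_i=2t_i$ for $i\notin b$. Then
\[
0\equiv F(x)\equiv|b|+4\sum_{i\notin b}t_i-4\sum_{i\notin u}t_i
\equiv|b|+4\eps(b,u+b)\pmod8.\qedhere
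\]
\end{proof}

\begin{corollary}\label{cor:criterion}
Let $B$ be admissible of minimum weight at least $12$. Suppose that
$u\in B$ has weight $32$ and contains every word of weight $12$. Then
some lift gives a lattice of minimum four with a characteristic vector
of norm $n-32$.
\end{corollary}
\begin{proof}
Choose a lift for which $\one_{u^c}$ is characteristic. Every word $b$
of weight $12$ then has $\eps(b,u+b)=1$, so Lemma~\ref{lem:minimum}
applies.
\end{proof}

\section{Codes from Flats}\label{sec:flats}

We now describe a family of codes with a distinguished word $u$. Let
$H$ be a finite vector space over $\F_2$ and $\Omega$ a subset of $H$.
Choose a list of affine subspaces $P\subseteq H$, called \emph{flats},
and give each a \emph{position} $x_P\in A=\F_2^3$. Flats at a common
position are required to be disjoint. A \emph{plane} is a flat with
four points.

The code has an \emph{outer} coordinate for each $h\in\Omega$ and an
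\emph{inner} coordinate $(x_P,h)$ for each flat $P$ and each $h\in P$.
For an affine function $f:A\to\F_2$ and a linear functional $\phi$ on
$H$, define the word $[f,\phi]$ by
\[
h\longmapsto\phi(h),\qquad (x_P,h)\longmapsto f(x_P)+\phi(h).
\]
These words form a linear code $B$, and $u=[1,0]$ is the set of inner
coordinates. Say that $P$ is \emph{active} for $\phi$ if $\phi$ is
constant on $P$. An inactive flat contributes exactly half of its
points to $[f,\phi]$. Thus, if $w(\phi)$ counts the points of $\Omega$
at which $\phi=1$, then
\begin{equation}\label{eq:weight}
\bigl|[f,\phi]\bigr|=w(\phi)+\frac{|u|-Y}{2},\qquad
Y=\sum_{P\text{ active}}(-1)^{f(x_P)+\phi(P)}|P|.
\end{equation}

\begin{lemma}\label{lem:dual}
Suppose that $0\notin\Omega$, that no three points of $\Omega$ sum to
zero, and that no two inner points at a common position differ by an
element of $\Omega$. Then $B^\perp$ has no word of weight one, two or
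three.
\end{lemma}
\begin{proof}
Such a word is orthogonal to $u$, so it has zero or two inner
coordinates. If it has two, orthogonality to the words $[f,0]$ puts
them at the same position. Orthogonality to the words $[0,\phi]$ says
that its points of $H$ sum to zero. The hypotheses exclude each case.
\end{proof}

Our examples use $H_j=\F_2^j/\langle(1,\ldots,1)\rangle$ with $j\ge5$.
Write $e_i$ for the image of the $i$th basis vector, and abbreviate
$e_{12}=e_1+e_2$, and so on. The functionals on $H_j$ are the even
subsets $T\subseteq\{1,\ldots,j\}$, with $T(e_S)=|T\cap S|\bmod2$. For
$\Omega=\{e_1,\ldots,e_j\}$ we have $w(T)=|T|$. In each example the
hypotheses of Lemma~\ref{lem:dual} can be read off from the flats,
since $e_S$ equals some $e_i$ only when $|S|$ is $1$ or $j-1$.

In ranks $37$, $38$ and $39$, position $0$ will carry eight inner
coordinates, one position $z$ will be empty, and the other six will
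carry four each. Then $|u|=32$. For nonconstant $f$, reading its
values as the integers $0$ and $1$, we have
\begin{equation}\label{eq:inner}
\bigl|[f,0]\bigr|=16+4f(0)-4f(z)\in\{12,16,20\},
\end{equation}
and this word is contained in $u$.

\section{A Second Theta Series in Rank 37}\label{sec:37}

Take $H=H_5\oplus\langle g\rangle$ and $\Omega=\{e_1,\ldots,e_5\}$. Let
$p,q,r$ be a basis of $A$, and use the following eight planes.
\[
\begin{array}{l|c||l|c}
\text{plane}&\text{position}&\text{plane}&\text{position}\\ \hline
P_1=e_2+\langle e_{23},g\rangle&0&
P_5=g+\langle e_{13},e_{15}\rangle&r\\
P_2=e_4+\langle e_{45},g\rangle&0&
P_6=\langle e_{13},e_{14}\rangle&r+q\\
P_3=\langle e_{23},g+e_{12}\rangle&p&
P_7=\langle e_{12},e_{15}\rangle&r+p\\
P_4=\langle e_{45},g+e_{14}\rangle&q&
P_8=\langle e_{12},e_{14}\rangle&r+p+q
\end{array}
\]
The empty position is $z=p+q$. Call the resulting code $B_{37}$.

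\begin{lemma}\label{lem:37}
The code $B_{37}$ is admissible. Its nonzero words other than $u$ have
weight $12$, $16$, $20$ or $24$, and those of weight $12$ lie in $u$.
\end{lemma}
\begin{proof}
Two inner points at a common position differ by an element of the form
$g$, $e_{ik}$ or $g+e_{ik}$, so Lemma~\ref{lem:dual} applies. Write a
functional as $\phi=(T,\eta)$, where $\eta=\phi(g)$. The indices of its
active planes are as follows.
\[
\begin{array}{c|c|c||c|c|c}
T&\eta=0&\eta=1&T&\eta=0&\eta=1\\ \hline
\varnothing&\text{all}&5,6,7,8&34&7&7\\
14,\ 15&1&3&35&8&8\\
12,\ 13&2&4&2345&1,2&3,4\\
23&1,2,4&3&1345&2,4,5,6&5,6\\
45&1,2,3&4&1245&2,4,7,8&7,8\\
24&5&5&1235&1,3,5,7&5,7\\
25&6&6&1234&1,3,6,8&6,8
\end{array}
\]
For $T=23$ or $45$ and $\eta=0$, the planes $P_1,P_2$ share a position
and $\phi$ takes different values on them. Their contributions to $Y$
cancel. Hence $Y=\pm4$ whenever $|T|=2$, and \eqref{eq:weight} gives
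weight $16$ or $20$.

Five entries have four active planes. In each, the four positions sum
to zero, so the four values of $f$ sum to zero. Also $\phi$ equals one
on exactly one of these planes, namely the first one listed. Thus an
odd number of the signs in $Y$ are negative, and $Y=\pm8$.

It follows that $Y\in\{0,\pm8\}$ whenever $|T|=4$, giving weight $16$,
$20$ or $24$. For $\phi=(\varnothing,1)$ the word lies in $u$ and has
weight $12$ or $20$. The case $\phi=0$ is \eqref{eq:inner}.
\end{proof}

\begin{theorem}\label{thm:37}
There is a unimodular lattice $L$ of rank $37$ and minimum four with
$\sigma(L)=5$. It contains a $4$-frame.
\end{theorem}
\begin{proof}
Apply Corollary~\ref{cor:criterion} to $B_{37}$. By
\eqref{eq:necessary}, no characteristic vector has norm below five.
\end{proof}

The associated self-dual $\Z/4\Z$-code has minimum Euclidean weight
$16$: the four coordinates of any plane form a word of
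$B_{37}^\perp$, so this weight is attained. The code is inequivalent to
that of \cite{Kubischta}, whose lattice has $\sigma=13$.

\section{Short Shadows}\label{sec:short}

We next treat the other pairs with $\sigma<n-24$, apart from $(41,9)$
and $(43,11)$, which are covered by \cite{HaradaZ4}. All flats
introduced in this section are linear subspaces, so $\phi(P)=0$ when
$P$ is active.

\begin{proposition}\label{prop:38}
There are lattices of minimum four with a $4$-frame and
$(n,\sigma)=(38,6)$ or $(42,10)$.
\end{proposition}
\begin{proof}
\emph{1. Rank $38$.}
Take $H=H_6$ and $\Omega=\{e_1,\ldots,e_6\}$. Put
$U=\langle e_{12},e_{34},e_{135}\rangle$ at position $0$, and put the
six planes below at six of the other positions. The table lists the
sets $T$ of size two and four for which each flat is active.
\[
\begin{array}{l|l|l}
\text{flat}&|T|=2&T^c,\text{ for }|T|=4\\ \hline
U&\text{none}&12,34,56\\
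\langle e_{46},e_{124}\rangle&12,35&13,15,23,25,46\\
\langle e_{26},e_{234}\rangle&15,34&13,14,26,35,45\\
\langle e_{24},e_{256}\rangle&13,56&15,16,24,35,36\\
\langle e_{13},e_{15}\rangle&24,26,46&24,26,46\\
\langle e_{16},e_{23}\rangle&16,23,45&16,23,45\\
\langle e_{14},e_{25}\rangle&14,25,36&14,25,36
\end{array}
\]
For $|T|=2$, exactly one plane is active. For $|T|=4$, either $U$ alone
or exactly two planes are active. For $|T|=6$, the last three planes
are active. The possible values of $Y$ are therefore $\{\pm4\}$,
$\{0,\pm8\}$ and $\{\pm4,\pm12\}$, respectively. By \eqref{eq:weight},
every word with $T\ne\varnothing$ has weight $16$, $20$, $24$ or $28$.
In view of \eqref{eq:inner}, Corollary~\ref{cor:criterion} applies to
this code, which we call $B_{38}$.

\smallskip\noindent
\emph{2. Rank $42$.}
Again take $H=H_6$, but let $\Omega$ consist of the ten classes $e_S$
with $|S|=3$. No three of them sum to zero. We have $w(T)=6,4,10$ for
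$|T|=2,4,6$, respectively. Put one of the following planes at each
position:
\begin{gather*}
\langle e_1,e_2\rangle,\quad\langle e_1,e_3\rangle,\quad
\langle e_2,e_3\rangle,\\
\langle e_{35},e_{36}\rangle,\quad\langle e_{24},e_{26}\rangle,\quad
\langle e_{14},e_{15}\rangle,\quad\langle e_{14},e_{35}\rangle,\quad
\langle e_{15},e_{24}\rangle.
\end{gather*}
None meets $\Omega$. A plane $\langle e_i,e_k\rangle$ is active when
$T$ avoids $i$ and $k$. The last five planes are active for the full
set, and for the following pairs and their complements, respectively:
\[
12,14,24;\quad13,15,35;\quad23,26,36;\quad14,26,35;\quad15,24,36.
\]
Here $12,13,23$ occur once, the pairs inside $456$ do not occur, and
every other pair occurs twice or not at all. So the number of active
planes is $1$ or $3$ if $|T|=2$, is $0$ or $2$ if $|T|=4$, and is $5$ if
$|T|=6$. In each case \eqref{eq:weight} is a multiple of four and at
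least $16$. The nonzero words $[f,0]$ have weight $16$ or $32$.
Corollary~\ref{cor:criterion} now gives a characteristic vector of norm
ten. There is none of norm two, since the minimum is four.
\end{proof}

In rank $39$ our code has nine words of weight $12$ not contained in
$u$. The remaining freedom in the lift takes care of them.

\begin{proposition}\label{prop:39}
There is a lattice of minimum four with a $4$-frame and
$(n,\sigma)=(39,7)$.
\end{proposition}
\begin{proof}
\emph{1. The code.}
Take $H=H_7$ and $\Omega=\{e_1,\ldots,e_7\}$. Let $p_1,p_2,p_3$ be the
standard basis of $A$, with coordinate functions $y_1,y_2,y_3$, and put
$z=p_1+p_2+p_3$. At position $0$ put
$U=\langle e_{127},e_{347},e_{135}\rangle$. It is active for
$T\ne\varnothing$ precisely when $T^c$ is one of the lines
\[
127,\quad347,\quad567,\quad135,\quad245,\quad236,\quad146
\]
of a Fano plane. Put the planes $W_k$ and $W_k'$ below at positions
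$p_k$ and $p_k+z$, respectively, and call the code $B_{39}$. The planes
are active for the following nonempty sets $T$.
\[
\begin{array}{l|l|l|l}
\text{plane}&|T|=2&|T^c|=1&|T^c|=3\\ \hline
W_1=\langle e_{147},e_{267}\rangle&14,26,35&7&147,267,357,123,125,136,\\
&&&156,234,245,346,456\\
W_2=\langle e_{257},e_{137}\rangle&13,25,46&7&257,137,467,124,126,145,\\
&&&156,234,236,345,356\\
W_3=\langle e_{367},e_{157}\rangle&15,24,36&7&367,157,247,123,126,134,\\
&&&146,235,256,345,456\\
W_1'=\langle e_{36},e_{123}\rangle&12,45,47,57&1,2&147,257,367,145,157,\\
&&&245,247,346,356\\
W_2'=\langle e_{14},e_{156}\rangle&23,27,37,56&5,6&147,257,367,124,134,\\
&&&235,236,267,357\\
W_3'=\langle e_{25},e_{345}\rangle&16,17,34,67&3,4&147,257,367,125,136,\\
&&&137,146,256,467
\end{array}
\]
The last two columns list $T^c$. Each pair occurs once, and each single
point occurs once or three times. Each triple occurs twice or not at
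all, except that $147,257,367$ occur four times. The only lines of the
Fano plane that occur are $245,236,146$.

By \eqref{eq:weight} and \eqref{eq:inner}, the code is admissible, and
its nonzero words other than $u$ have weights between $12$ and $28$. A
word of weight $12$ not contained in $u$ has $|T|=4$ and $Y=16$.

\smallskip\noindent
\emph{2. The exceptional words.}
Let $T_1,T_2,T_3$ be the complements of $245,236,146$, and let
$T_1',T_2',T_3'$ be the complements of $147,257,367$. Among the sets of
size four, only these six allow $Y=16$, and then $f$ must vanish at
every active position. Write $\{k,l,m\}=\{1,2,3\}$. The flats active
for $T_k$ are $U,W_k,W_k'$, which forces $f\in\{0,y_l+y_m\}$. Those
active for $T_k'$ are $W_k,W_1',W_2',W_3'$, which forces $f=0$. So the
exceptional words are
\[
b_k=[0,T_k],\qquad b_k^*=[y_l+y_m,T_k],\qquad b_k'=[0,T_k'].
\]
The word $c_k=[1+y_l+y_m,0]$ has weight $16$ and is supported on
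$U,W_k,W_k'$. It is therefore disjoint from $b_k$ and $b_k^*$. The word
$c_k'=[y_k,0]$ is supported on $W_k,W_l',W_m'$, so it is disjoint from
$b_k'$.

\smallskip\noindent
\emph{3. The lift.}
Start with a lift for which $\one_{u^c}$ is characteristic. The sets
$T_1,T_2,T_3$ form a basis of the annihilator of $U$. This annihilator
contains no $T_k'$, and $T_3'=T_1'+T_2'$. Hence
$T_1,T_2,T_3,T_1',T_2'$ are linearly independent, and so are the six
tensors
\[
T_k\otimes(y_l+y_m),\qquad T_k'\otimes y_k
\qquad\text{in }H^*\otimes A^*.
\]
Now $B_{39}/\langle u\rangle=A^*\oplus H^*$. Each bilinear form $\gamma$
on $H^*\times A^*$ gives an alternating form
\[
\beta([f,T],[f',T'])=\gamma(T,f')+\gamma(T',f)
\]
on this quotient, and the six values $\beta(b_k,c_k)$ and
$\beta(b_k',c_k')$ can be prescribed freely. By
Lemma~\ref{lem:characteristic}(2), we may therefore assume that
$\one_{u^c}$ is characteristic and
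$\eps(b_k,c_k)=\eps(b_k',c_k')=1$.

Since $b_k^*=b_k+(u+c_k)$ and $|u+c_k|=16$,
Lemma~\ref{lem:characteristic}(3) gives
\[
\eps(b_k^*,c_k)=\eps(b_k,c_k)+\eps(u+c_k,c_k)=1.
\]
The same lemma handles the words of weight $12$ inside $u$. Thus the
minimum is four by Lemma~\ref{lem:minimum}, and $\one_{u^c}$ has norm
seven.
\end{proof}

Filling the empty position raises the rank by eight and removes all
words of weight $12$.

\begin{proposition}\label{prop:plus8}
For $n=45,46,47$ and $\sigma\in\{n-40,n-32\}$, there is a lattice of
rank $n$ and minimum four with a $4$-frame and $\sigma(L)=\sigma$.
\end{proposition}
\begin{proof}
To the data defining $B_{37}$, $B_{38}$ and $B_{39}$, add at position
$z$ the subspace
\[
U'=\langle g,e_{12},e_{13}\rangle,\qquad
\langle e_{12},e_{34},e_{135}\rangle,\qquad
\langle e_{127},e_{347},e_{136}\rangle,
\]
respectively. Lemma~\ref{lem:dual} still applies. Every weight grows by
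$0$, $4$ or $8$, and it grows by four when $U'$ is inactive.

The old words of weight $12$ with $\phi\ne0$ had
$\phi=(\varnothing,1)$ in $B_{37}$, or $\phi\in\{T_k,T_k'\}$ in
$B_{39}$. The flat $U'$ is inactive for all of these. For $\phi=0$ and
nonconstant $f$, the new weight is $16+4f(0)+4f(z)$. Thus the new code
$B$ is admissible of minimum weight at least $16$, and every lift gives
minimum four. The new word $u$ has weight $40$, and all other words
have weight at most $36$.

By Lemma~\ref{lem:characteristic}(2), we can make $\one_{u^c}$
characteristic. This gives $\sigma=n-40$.

Alternatively, choose inner coordinates $i,k$ at different positions,
and make $a=\one_{u^c}+2\cdot\one_{\{i,k\}}$ characteristic. Its norm
is $n-32$. Suppose $a'$ were characteristic of norm $n-40$. Its even
set would be a word of weight at least $40$, hence $u$, and $a'$ would
vanish on $u$. By Lemma~\ref{lem:characteristic}(1), $B^\perp$ would
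contain a word whose inner coordinates are exactly $i$ and $k$. Such a
word is not orthogonal to every $[f,0]$. Hence $\sigma=n-32$.
\end{proof}

In ranks divisible by four we can use codes containing the all-one
word.

\begin{proposition}\label{prop:affine}
There are lattices of minimum four with a $4$-frame for
\[
(n,\sigma)=(32,0),\ (36,4),\ (40,0),\ (40,8),\ (44,4),\ (44,12).
\]
\end{proposition}
\begin{proof}
Let $B$ consist of the restrictions of affine functions to a set
$X\subseteq\F_2^m$ of size $n$. Its dual has no word of weight one, two
or three. Put $Q=x_1x_2+x_3x_4+x_5x_6$ on $\F_2^6$. For $n=32,36,40$,
take
\[
X=\F_2^5,\qquad \{Q=0\},\qquad
\{x\in\F_2^6:x_1x_2+x_3x_4=0\}.
\]
The usual character sums of quadratic forms show that nonconstant
affine functions have weights in $\{16,20,24\}$.

For $n=44$, let $v_1,\ldots,v_6$ be the standard basis of $\F_2^6$, and
put
\begin{gather*}
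D=\langle v_1,v_2,v_3\rangle\cup
\bigl(v_6+\langle v_3,v_4,v_5\rangle\bigr),\\
X=\bigl(\{Q=1\}\times\{0\}\bigr)\cup\bigl(D\times\{1\}\bigr).
\end{gather*}
A nonconstant affine function on $\F_2^6$ has weight $12$ or $16$ on
the $28$ points of $\{Q=1\}$. It has weight $4$, $8$ or $12$ on $D$,
which spans $\F_2^6$ affinely. So the nonzero weights of $B$ lie in
$\{16,20,24,28,44\}$.

In all four cases $B$ is admissible and every lift gives minimum four.
By Lemma~\ref{lem:characteristic}(2), we can make $2\cdot\one_S$
characteristic whenever $4|S|\equiv n\pmod8$. Taking $|S|=0$ or $1$
gives the pairs with $\sigma=0$ or $4$. For $n=40$ and $|S|=2$, the
zero vector is not characteristic, since $S\notin B^\perp$. This gives
$\sigma=8$.

For $(44,12)$, take $S=\{(0,1),(v_1,1),(v_6,1)\}$. As $B$ has no word
of weight $40$, a characteristic vector of norm four would have a
single nonzero coordinate, at some $x\in X$. Then $S+\{x\}\in B^\perp$,
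so $x=(v_1+v_6,1)$. But this point is not in $X$.
\end{proof}

\section{An $s$-extremal Lattice of Rank 45}\label{sec:45}

By Lemma~\ref{lem:characteristic}(1), a code without heavy words gives
a long shadow in every lift. We construct such a code of length $45$.

Let $\zeta\in\F_{16}$ have order five. Any four of its five powers form
a basis over $\F_2$, and all five sum to zero. The element
$\omega=\zeta+\zeta^{-1}$ generates $\F_4^\times$. For $i\in\Z/5\Z$, put
\[
b_i=\zeta^i,\qquad
c_i=\zeta^i+\zeta^{i+1}=\omega^2\zeta^{i+3},\qquad
s_i=\zeta^i+\zeta^{i+2}=\omega\zeta^{i+1}.
\]
These are the fifteen elements of $\F_{16}^\times$. Map them to the
three-dimensional $\F_4$-space $V=\F_4\oplus\F_{16}$ by
\[
\pi(b_i)=\pi(c_i)=(1,\zeta^i),\qquad \pi(s_i)=(0,\zeta^i).
\]
The images represent ten distinct points of the projective plane of
$V$. For a line $\ell$ of this plane, let $Z_\ell$ be the set of
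$x\in\F_{16}^\times$ whose image lies on $\ell$.

\begin{lemma}\label{lem:lines}
Each $Z_\ell$ has one, three or five elements. If it has five, then it
spans $\F_{16}$ over $\F_2$, and its unique nontrivial linear relation
is either the sum of all five elements or $b_i+c_i+b_{i+1}=0$ for some
$i$.
\end{lemma}
\begin{proof}
The five points $\pi(s_i)$ form the line at infinity. Every other line
contains exactly one of them. If $i\ne k$ and $2m\equiv i+k\pmod5$,
then $\zeta^i+\zeta^k\in\F_4^\times\zeta^m$. Thus the line through
$\pi(b_i)$ and $\pi(b_k)$ meets infinity at $\pi(s_m)$. Since $i$ and
$m$ determine $k$, no line contains three of the points $\pi(b_i)$.
This gives the possible sizes.

Up to multiplication by powers of $\zeta$, the sets of size five are
\begin{align*}
\{s_0,s_1,s_2,s_3,s_4\}&=\omega\{1,\zeta,\zeta^2,\zeta^3,\zeta^4\},\\
\{s_0,b_1,c_1,b_4,c_4\}
&=\{1+\zeta^2,\ \zeta,\ \zeta+\zeta^2,\ \zeta^4,\ \zeta^4+1\},\\
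\{s_0,b_2,c_2,b_3,c_3\}
&=\{1+\zeta^2,\ \zeta^2,\ \zeta^2+\zeta^3,\ \zeta^3,\ \zeta^3+\zeta^4\}.
\end{align*}
Each spans $\F_{16}$ and so has a unique relation. The first two sum to
zero, and the third satisfies $b_2+c_2+b_3=0$.
\end{proof}

Let $B_{45}$ consist of the restrictions of the $\F_2$-linear
functionals on $\F_{16}\oplus V$ to the $45$ points
\[
\bigl(x,\alpha\pi(x)\bigr),\qquad
x\in\F_{16}^\times,\quad\alpha\in\F_4^\times.
\]

\begin{lemma}\label{lem:45}
The code $B_{45}$ is admissible, and its nonzero weights lie in
$\{16,20,24,28\}$.
\end{lemma}
\begin{proof}
A functional has the form
$(x,v)\mapsto\xi(x)+\operatorname{Tr}_{\F_4/\F_2}\lambda(v)$, where
$\xi$ is $\F_2$-linear and $\lambda:V\to\F_4$ is $\F_4$-linear. If
$\lambda=0$ and $\xi\ne0$, its weight is $3\cdot8=24$.

Otherwise let $\ell$ be the line $\lambda=0$. Summing
$(-1)^{\operatorname{Tr}\lambda(\alpha\pi(x))}$ over $\alpha$ gives $3$
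if $x\in Z_\ell$ and $-1$ if not. For $\xi=0$, the weight is therefore
$2(15-|Z_\ell|)\in\{20,24,28\}$. For $\xi\ne0$, it is
\[
22-2\sum_{x\in Z_\ell}(-1)^{\xi(x)}.
\]
The sum is odd. It could equal $\pm5$ only if $\xi$ were constant on a
set $Z_\ell$ of size five. By Lemma~\ref{lem:lines}, the constant
cannot be zero, since $Z_\ell$ spans, and cannot be one, since $Z_\ell$
has a relation of odd length. So the weight is $16$, $20$, $24$ or
$28$.

The $45$ points are distinct and nonzero. Suppose that three of them
sum to zero. Their first coordinates $x,x',x''$ are then distinct with
sum zero, and $\pi(x),\pi(x'),\pi(x'')$ satisfy an $\F_4$-relation with
all coefficients nonzero. These three projective points either all
coincide or are distinct and collinear. The first case is impossible,
since each point is used at most twice. In the second, $x,x',x''$ lie
in a set $Z_\ell$ of size five. Lemma~\ref{lem:lines} then gives
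$\{x,x',x''\}=\{b_i,c_i,b_{i+1}\}$, although $\pi(b_i)=\pi(c_i)$. Hence
$B_{45}^\perp$ has no word of weight one, two or three.
\end{proof}

\begin{theorem}\label{thm:45}
Every lift of $B_{45}$ gives an $s$-extremal unimodular lattice of rank
$45$ and minimum four with a $4$-frame.
\end{theorem}
\begin{proof}
The minimum is four by Lemma~\ref{lem:minimum}. By
Lemma~\ref{lem:characteristic}(1), a characteristic vector has at least
$45-28=17$ odd coordinates. Thus $\sigma(L)\ge17$, and
\eqref{eq:necessary} forces $\sigma(L)=21$.
\end{proof}

\section{Theta Series and the Main Theorem}\label{sec:theta}

In ranks $36$ through $39$, the shadow minimum determines the whole
theta series. We recall the standard argument from
\cite{CSoptimal,RS}; the rank $37$ series are also displayed in
\cite[\S4.1]{HaradaShadow}.

\begin{lemma}\label{lem:theta}
Let $L$ be extremal of rank $36\le n\le39$. Its theta series is
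determined by $\sigma(L)$. Its kissing number is
\[
N(n)=\tfrac23\,n\,(100677-6419n+138n^2-n^3)
\]
if $\sigma(L)=n-24$, and is $N(n)+2^{49-n}$ if $\sigma(L)=n-32$.
\end{lemma}
\begin{proof}
Let $\theta_2,\theta_3,\theta_4$ be the Jacobi theta functions, and put
$\Delta_8=\theta_2^4\theta_4^4/16=q+O(q^2)$. The theta series of $L$
and of its shadow are
\[
\sum_{j=0}^4a_j\theta_3(q)^{n-8j}\Delta_8(q)^j,\qquad
\sum_{j=0}^4\frac{(-1)^ja_j}{16^j}\theta_2(q)^{n-8j}\theta_4(q^2)^{8j}
\]
for some constants $a_j$. Minimum four determines $a_0,\ldots,a_3$, and
the coefficient of $q^4$ in the first series is then $N(n)+a_4$. The
second series shows that there are $2^{n-48}a_4$ characteristic vectors
of norm $n-32$. If $a,a'$ are two of them, the lattice vectors
$(a\pm a')/2$ have norms summing to $n-32<8$, so $a'=\pm a$. Hence
$a_4$ is $0$ or $2^{49-n}$.
\end{proof}

\begin{proof}[Proof of the main theorem]
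The restriction on $n$ is due to \cite{CSoptimal,BNV}, and the
congruence and upper bound are \eqref{eq:necessary}. The values $1,2,3$
are impossible because characteristic vectors belong to $L$.

For existence, first let $\sigma=n-24$. The Leech lattice gives $n=24$.
The table \cite[Table~8]{HaradaF5} records $s$-extremal lattices of
minimum four for $n=32,36,38,39,\ldots,44,46,47$. Kubischta's lattice
\cite{Kubischta} gives $n=37$, and Theorem~\ref{thm:45} gives $n=45$.

The pairs with $\sigma<n-24$ are realized as follows.
\[
\begin{array}{l|l}
(n,\sigma)&\text{construction}\\ \hline
(37,5)&\text{Theorem~\ref{thm:37}}\\
(38,6),\ (42,10)&\text{Proposition~\ref{prop:38}}\\
(39,7)&\text{Proposition~\ref{prop:39}}\\
(45,5),\ (45,13),\ (46,6),\ (46,14),\ (47,7),\ (47,15)
&\text{Proposition~\ref{prop:plus8}}\\
(32,0),\ (36,4),\ (40,0),\ (40,8),\ (44,4),\ (44,12)
&\text{Proposition~\ref{prop:affine}}\\
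(41,9),\ (43,11)&\text{\cite[\S4]{HaradaZ4}}
\end{array}
\]
For the last row, Harada constructs from $\Z/4\Z$-codes two lattices of
minimum four, of ranks $41$ and $43$, with kissing numbers $15\,426$
and $9286$. The $s$-extremal lattices of these ranks have kissing
numbers $15\,170$ and $9030$ \cite[\S\S4.2--4.3]{HaradaShadow}. So his
lattices have $\sigma=9$ and $\sigma=11$. Every lattice in the table
contains a $4$-frame.

Assertion (1) now follows from Lemma~\ref{lem:theta}. Assertion (2)
follows from the case $\sigma=n-24$ and Gaborit's restriction on the
rank \cite[p.~148]{Gaborit}.
\end{proof}

Combining the main theorem with Lemma~\ref{lem:theta} gives the
following.

\begin{corollary}\label{cor:theta}
In each rank $36\le n\le39$, extremal unimodular lattices have exactly
two theta series. Their kissing numbers are
\[
\begin{array}{c|cccc}
n&36&37&38&39\\ \hline
\sigma=n-24&42\,840&35\,594&29\,260&23\,790\\
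\sigma=n-32&51\,032&39\,690&31\,308&24\,814
\end{array}
\]
\end{corollary}

\begin{thebibliography}{BNV02}

\bibitem[BBH13]{BBH}
S.~Bouyuklieva, I.~Bouyukliev, and M.~Harada,
\emph{Some extremal self-dual codes and unimodular lattices in
dimension $40$}, Finite Fields Appl. \textbf{21} (2013), 67--83.

\bibitem[BNV02]{BNV}
C.~Bachoc, G.~Nebe, and B.~Venkov,
\emph{Odd unimodular lattices of minimum $4$},
Acta Arith. \textbf{101} (2002), 151--158.

\bibitem[CS93]{CSZ4}
J.~H. Conway and N.~J.~A. Sloane,
\emph{Self-dual codes over the integers modulo $4$},
J. Combin. Theory Ser. A \textbf{62} (1993), 30--45.

\bibitem[CS98]{CSoptimal}
J.~H. Conway and N.~J.~A. Sloane,
\emph{A note on optimal unimodular lattices},
J. Number Theory \textbf{72} (1998), 357--362.

\bibitem[Gab07]{Gaborit}
P.~Gaborit,
\emph{A bound for certain $s$-extremal lattices and codes},
Arch. Math. (Basel) \textbf{89} (2007), 143--151.

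\bibitem[Har11]{HaradaShadow}
M.~Harada,
\emph{Construction of some unimodular lattices with long shadows},
Int. J. Number Theory \textbf{7} (2011); arXiv:1103.5519.

\bibitem[Har12]{HaradaZ4}
M.~Harada,
\emph{Optimal self-dual $\Z_4$-codes and a unimodular lattice in
dimension $41$}, Finite Fields Appl. \textbf{18} (2012);
arXiv:1111.3420.

\bibitem[Har22]{HaradaF5}
M.~Harada,
\emph{Self-dual codes over $\F_5$ and $s$-extremal unimodular
lattices}, arXiv:2208.03617.

\bibitem[Kub26]{Kubischta}
E.~Kubischta,
\emph{An extremal unimodular lattice of rank $37$},
arXiv preprint, November 2026.

\bibitem[PLF97]{PLF}
V.~Pless, J.~S. Leon, and J.~Fields,
\emph{All $\Z_4$ codes of Type II and length $16$ are known},
J. Combin. Theory Ser. A \textbf{78} (1997), 32--50.

\bibitem[RS98]{RS}
E.~M. Rains and N.~J.~A. Sloane,
\emph{The shadow theory of modular and unimodular lattices},
J. Number Theory \textbf{73} (1998), 359--389.

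\bibitem[vdB59]{vdB}
F.~van der Blij,
\emph{An invariant of quadratic forms mod $8$},
Indag. Math. \textbf{21} (1959), 291--293.

\end{thebibliography}

\end{document}
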